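\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\hKU}{\widehat{KU}{}^{0}}
\newcommand{\hA}{\hat{\mathbf{A}}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\reg}{\mathtt{reg}}
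\newcommand{\alg}{\mathrm{alg}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dirac}{\slashed{D}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\title{Finite coverings, algebraic $K$-theory,\\ and Bunke's secondary invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bunke's theorem which computes a $\C/\Z$-valued
invariant of a partially flat vector bundle on a product $P\times X$ through a
regulator on the algebraic $K$-theory of $C^{\infty}(X)$.

The spectrum of a twisted Dirac operator does not change under direct image
along a finite covering. By the Barratt--Priddy--Quillen theorem this suffices
to replace the framed manifold $P$ by a sphere, where the formula is the index
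theorem for flat classes. The argument needs no differential refinement of
algebraic $K$-theory or of the integration over $P$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is a formula for the invariant
$$\rho(M,\cF,\nabla^{I},s)\in\C/\Z$$
which Bunke \cite{Bu} attached to a framed foliation with a partially flat
vector bundle. The formula concerns the following data.
\begin{enumerate}
\item $P$ is a closed $p$-dimensional manifold with a stable framing $s$.
\item $X$ is a closed spin manifold, $\dim(X)<p$, and $p+\dim(X)$ is odd.
\item $M:=P\times X$ carries the product spin structure and the foliation
$\cF$ in the direction of $P$.
\item $V\to M$ is a complex vector bundle with a flat partial connection
$\nabla^{I}$ along $\cF$.
\end{enumerate}
The holonomy of $\nabla^{I}$ is a local system of projective
$C^{\infty}(X)$-modules on $P$. It determines a class
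$[V,\nabla^{I}]^{\alg}$ in the first group of the sequence
$$\bK(C^{\infty}(X))^{0}(P)\xrightarrow{f_{!}^{o_{s}}}K_{p}(C^{\infty}(X))
\xrightarrow{\reg_{X}}\ku\C/\Z^{-p-1}(X)\xrightarrow{\pi_{!}^{o}}\C/\Z\ .$$
The outer maps integrate over the framed manifold $P$ and the spin manifold
$X$. We recall $\rho$ and the regulator $\reg_{X}$ in Definitions
\ref{def-rho} and \ref{def-reg}.

\begin{theorem}[{Bunke \cite[Thm.~1.1]{Bu}}]\label{main}
For all data as above,
$$\rho(M,\cF,\nabla^{I},s)=
\pi_{!}^{o}(\reg_{X}(f_{!}^{o_{s}}([V,\nabla^{I}]^{\alg})))\ .$$
\end{theorem}

The difficulty is that $f_{!}^{o_{s}}$ is a homotopy theoretic operation,
while $\rho$ is made from connections and $\eta$-invariants. The only earlier
proof known to us, in \cite[Sec.~6]{Bu}, lifts $f_{!}^{o_{s}}$ to a
differential refinement of algebraic $K$-theory. It relies on the theory of
differential orientations and Umkehr maps for arbitrary Hopkins--Singer
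theories \cite{BuDC}, on the naturality of these maps under a change of
theory, and on their composition law for $P\times X\to X\to *$.

\bigskip

We use none of this theory. Instead we observe that the Dirac operator on a
finite covering twisted by a bundle \emph{is} the Dirac operator on the base
twisted by the direct image. The proof has three steps.
\begin{enumerate}
\item The invariant $\rho$ is unchanged by framed bordism and by direct image
along finite coverings (Section \ref{sec-inv}).
\item It extends to an additive bordism invariant of arbitrary algebraic
$K$-theory classes on framed $p$-manifolds. On reduced classes on $S^{p}$
the extension is $\pi_{!}^{o}\circ\reg_{X}$ (Section \ref{sec-reg}).
\item An additive bordism invariant which respects finite coverings can be
computed on $S^{p}$ (Section \ref{sec-proof}).
\end{enumerate}
The last step is a short application of the Barratt--Priddy--Quillen theorem.
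The analytic input consists of the Atiyah--Patodi--Singer theorem and the
index theorem for flat classes, both for a single Dirac operator. They are
part of the background of \cite{Bu} as well, and we state them in Section
\ref{sec-basic}. From \cite{Bu} we assume only the definitions. Sheaves of
spectra appear because the regulator is defined by means of them.

\bigskip

For $X=*$ the theorem has classical predecessors: the spectral formula for
the $e$-invariant \cite[II]{APS} and the theorem of Jones and Westbury on flat
bundles over homology spheres \cite{JW}. The idea of passing from stable
homotopy to algebraic $K$-theory through finite coverings was used by Quillen
in his study of the $e$-invariant \cite{Q}. The second step is in the spirit of
Karoubi's multiplicative $K$-theory \cite{Ka} and of the geometrizations in
\cite{BuEta}. Lemmas \ref{lem-bord} and \ref{lem-hol} are versions of
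\cite[Sec.~4.1 and 6.5]{Bu} and \cite[Lemma 6.4]{BNV}, and we include their
proofs. Our contribution is the reduction to spheres by means of Lemma
\ref{lem-cover} and Proposition \ref{prop-red}.

\section{Basic notions}\label{sec-basic}

This section fixes notation and states the facts about differential
cohomology which we quote. We keep $X$ and $p$ fixed and write
$p+\dim(X)=2m-1$. Then $m>\dim(X)$.

\subsection{Forms on a product}

All forms are complex-valued. For a manifold $N$ we foliate $N\times X$ in the
direction of $N$. Let $F^{k}\Omega(N\times X)$ consist of the forms of degree
at least $k$ in the direction of $X$. We have differential graded algebras
$$DD^{-}(N\times X):=\prod_{k\in\Z}F^{k}\Omega(N\times X)[2k]\ \subseteq\
DD^{\per}(N\times X):=\prod_{k\in\Z}\Omega(N\times X)[2k]\ .$$
The second one makes sense on every manifold. We will use three observations.
\begin{itemize}
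\item[(F1)] If a connection is flat along $N$, then its curvature lies in
$F^{1}$. Hence its Chern character form, or its $\hA$-form in the real case,
is a zero cycle of $DD^{-}(N\times X)$. This is Bott's argument \cite{Bott}.
\item[(F2)] Let $N$ be compact and oriented, and let
$\omega\in DD^{-}(N\times X)$. If $\dim(N)=p$ and $\deg(\omega)=-1$, or if
$\dim(N)=p+1$ and $\deg(\omega)=0$, then $\int_{N\times X}\omega=0$. Indeed,
only the factor $k=m$ contributes, and $F^{m}=0$.
\item[(F3)] The complex $DD^{-}(*\times X)$ vanishes in degrees below
$-\dim(X)$. Indeed, a non-zero $j$-form in $F^{k}$ has $k\le j\le\dim(X)$, and
it sits in degree $j-2k\ge -j$.
\end{itemize}

\subsection{Sheaves of spectra}

We work on the site of manifolds with corners. For a spectrum $\bT$ let
$\underline{\bT}(N)$ be the function spectrum, so that
$\pi_{0}\underline{\bT}(N)=\bT^{0}(N)$. Let $\bH$ be the Eilenberg--MacLane
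functor from complexes to spectra, and let $\sigma^{\ge0}$ discard the terms of
negative degree of a complex. The following is shown in
\cite[Prop.~2.6 and Sec.~7]{BNV}.
\begin{itemize}
\item[(S1)] The functor $\bT\mapsto\underline{\bT}$ is an equivalence from
spectra to homotopy invariant sheaves of spectra. Its inverse is the
evaluation at the point.
\item[(S2)] The universal homotopy invariant sheaf receiving a map from a
presheaf $G$ corresponds to the spectrum
$\colim_{\Delta^{\mathrm{op}}}G(\Delta^{\bullet})$.
\item[(S3)] If the terms of a complex of sheaves $C$ are
$C^{\infty}$-modules, then $\bH(C)$ is a sheaf.
\end{itemize}
We identify a groupoid with its nerve. By $\cK$ we denote the group completion,
regarded as a functor from commutative monoids in spaces ($E_{\infty}$-spaces)
to spectra. It is left adjoint to $\Omega^{\infty}$.

\subsection{Differential $K$-theory}

The differential $K$-theory \cite{HS} of a manifold $Y$ is the group
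$\hKU(Y):=\pi_{0}\widehat{\KU}(Y)$, where
$$\widehat{\KU}(Y):=\underline{\KU}(Y)\times_{\bH(DD^{\per}(Y))}
\bH(\sigma^{\ge0}DD^{\per}(Y))$$
is formed using the Chern character. It has structure maps
$$DD^{\per}(Y)^{-1}/\im(d)\xrightarrow{a}\hKU(Y)\xrightarrow{R}
Z^{0}(DD^{\per}(Y))\ ,\qquad R\circ a=d\ .$$
The fibre of the Chern character is $\Sigma^{-1}\KU\C/\Z$. This identifies
$\KU\C/\Z^{-1}(Y)$ with the group $\ker(R)$ of flat classes.

Let $\Vect^{\nabla}(Y)$ be the groupoid of complex vector bundles with
connection, equipped with the direct sum. There is a natural cycle map
$\cK(\Vect^{\nabla}(Y))\to\widehat{\KU}(Y)$ whose second component is induced
by the additive map $(V,\nabla)\mapsto\ch(\nabla)\in Z^{0}(DD^{\per}(Y))$, see
\cite[Sec.~6]{BNV}. The resulting classes satisfy $R([V,\nabla])=\ch(\nabla)$
and $[V,\nabla]-[V,\nabla']=a(\widetilde{\ch}(\nabla,\nabla'))$, where
$\widetilde{\ch}$ is the transgression form.

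If $Y$ is a closed Riemannian spin manifold of odd dimension, then integration
over $Y$ is a homomorphism $\xi_{Y}:\hKU(Y)\to\C/\Z$. It has the following
properties, where integrals of forms are read modulo $\Z$.
\begin{itemize}
\item[(I1)] If $\nabla^{u}$ is unitary and $\xi(\Dirac\otimes(V,\nabla^{u}))$
is the reduced $\eta$-invariant of the twisted Dirac operator, then by
\cite[(17) and Cor.~5.5]{BS}
$$\xi_{Y}([V,\nabla^{u}]+a(\omega))=\xi(\Dirac\otimes(V,\nabla^{u}))
+\int_{Y}\hA(\nabla^{LC})\wedge\omega\ .$$
\item[(I2)] If $Y$ bounds a compact spin manifold $Z$ with a product metric
near the boundary and $z\in\hKU(Z)$, then
$\xi_{Y}(z_{|Y})=\int_{Z}\hA(\nabla^{LC})\wedge R(z)$. This is the
Atiyah--Patodi--Singer theorem \cite[I]{APS}, see \cite[Prop.~5.18]{BS}.
\item[(I3)] On flat classes $\xi_{Y}$ is the topological integration
$\KU\C/\Z^{-1}(Y)\to\C/\Z$. This is the index theorem for flat classes
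\cite[III]{APS}, \cite{Lott}.
\end{itemize}
The references \cite{BS} and \cite{Lott} use real forms. With complex forms
$\hKU(Y)$ acquires the additional summand of classes $a(\omega)$ with
$\omega$ imaginary. On this summand (I1) is the definition, (I2) is Stokes'
theorem, and (I3) is the topological Riemann--Roch formula.

\section{The invariant}\label{sec-inv}

We recall the invariant, allowing any differential $K$-theory class as its
argument. We then check how it behaves under bordisms and finite coverings.

\subsection{Construction}

Let $N$ be a compact stably framed manifold. We choose a Riemannian metric on
$N\times X$ and a connection $\nabla^{\perp}$ on the normal bundle
$\mathrm{pr}_{X}^{*}TX$ of the foliation which extends the canonical flat
partial connection along $N$. The metric splits $T(N\times X)$ into the
tangent and the normal bundle of the foliation. Let $\nabla^{s}$ be the trivial
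connection given by the framing, and let $\tau$ be the transgression of $\hA$
from $\nabla^{s}\oplus\nabla^{\perp}$ to the stabilized Levi-Civita
connection. By (F1),
\begin{equation}\label{eq-tau}
\hA(\nabla^{LC})-d\tau=\hA(\nabla^{\perp})\in Z^{0}(DD^{-}(N\times X))\ .
\end{equation}

\begin{ddd}\label{def-rho}
If $N$ is closed and $p$-dimensional, then we define the homomorphism
$$\rho_{N}:\hKU(N\times X)\to\C/\Z\ ,\qquad
\rho_{N}(z):=\xi_{N\times X}(z)-\int_{N\times X}\tau\wedge R(z)\ .$$
Bunke's invariant is
$\rho(M,\cF,\nabla^{I},s):=\rho_{P}([V,\nabla])$, where $\nabla$ is a
connection extending $\nabla^{I}$.
\end{ddd}
In the notation of \cite[Sec.~4.1]{Bu} the form $\tau$ is
$\widetilde{\hA}(LC,s)$, and $\rho_{N}$ is $\pi_{!}^{\hat o-\tau}$.

\begin{lem}\label{lem-bord}
\begin{enumerate}
\item We have $\rho_{N}(a(\omega))=0$ for $\omega\in DD^{-}(N\times X)^{-1}$.
\item If $N$ is the framed boundary of $W$ and $z\in\hKU(W\times X)$ has
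curvature in $DD^{-}$, then $\rho_{N}(z_{|N\times X})=0$.
\item On classes with curvature in $DD^{-}$ the map $\rho_{N}$ is independent
of the metric and of $\nabla^{\perp}$.
\end{enumerate}
\end{lem}
\begin{proof}
For 2.\ we extend the choices over $W\times X$ with a product structure near
the boundary. By (I1), (I2), Stokes' theorem and \eqref{eq-tau}, the numbers in
1.\ and 2.\ are
$$\int_{N\times X}\hA(\nabla^{\perp})\wedge\omega\qquad\text{and}\qquad
\int_{W\times X}\hA(\nabla^{\perp})\wedge R(z)\ .$$
Both vanish by (F2). For 3.\ we apply 2.\ to $[0,1]\times N$, keeping the
choices at one end fixed and varying them at the other.
\end{proof}

\subsection{Finite coverings}

Let $q:\tilde N\to N$ be a finite covering of a closed stably framed
$p$-manifold. Its degree may depend on the component of $N$ and may be zero.
We always give $\tilde N$ the lifted framing, and we write $q_{*}$ for the
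direct image of bundles with connection along $q\times\id_{X}$.

\begin{lem}\label{lem-cover}
For $(V,\nabla)\in\Vect^{\nabla}(\tilde N\times X)$ with $\nabla$ flat along
$\tilde N$ we have
$$\rho_{\tilde N}([V,\nabla])=\rho_{N}([q_{*}V,q_{*}\nabla])\ .$$
\end{lem}
\begin{proof}
We lift the metric and $\nabla^{\perp}$ from $N\times X$ and choose a
hermitean metric with a unitary connection $\nabla^{u}$ on $V$. By (I1),
$$\rho_{\tilde N}([V,\nabla])=\xi(\Dirac\otimes(V,\nabla^{u}))+
\int_{\tilde N\times X}\left(\hA(\nabla^{LC})\wedge
\widetilde{\ch}(\nabla,\nabla^{u})-\tau\wedge\ch(\nabla)\right)\ .$$
The same formula holds on $N\times X$ for $q_{*}\nabla$ and $q_{*}\nabla^{u}$.
A $V$-valued spinor on $\tilde N\times X$ is the same as a $q_{*}V$-valued
spinor on $N\times X$, and this identifies the two Dirac operators. The
integrals agree since the forms $\ch$ and $\widetilde{\ch}$ for $q_{*}V$ are
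the sums over the sheets of those for $V$.
\end{proof}

\section{The regulator}\label{sec-reg}

The first two subsections define the right-hand side of Theorem \ref{main}.
In the third we read off an extension of $\rho$ to algebraic $K$-theory
classes.

\subsection{Holonomy}

Let $B$ be the groupoid of finitely generated projective
$C^{\infty}(X)$-modules with the direct sum, and set
$\bK:=\bK(C^{\infty}(X))=\cK(B)$. Let $V\to N\times X$ have a flat partial
connection $\nabla^{I}$ along $N$. Parallel transport makes
$n\mapsto\Gamma(\{n\}\times X,V)$ a functor from the fundamental groupoid of
$N$ to $B$. The homotopy class of the composition
$N\to B\to\Omega^{\infty}\bK$ is
$$[V,\nabla^{I}]^{\alg}\in\bK^{0}(N)\ .$$
Let $\cV(N)\subseteq\Vect^{\nabla}(N\times X)$ be the full subgroupoid of
bundles whose connection is flat along $N$. The construction above is a
natural map of commutative monoids $\cV(N)\to\Map(N,B)$. It therefore induces a
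map of presheaves $\hol:\cK(\cV)\to\underline{\bK}$.

\begin{lem}\label{lem-hol}
Every map from $\cK(\cV)$ to a homotopy invariant sheaf of spectra factors
over $\hol$, uniquely up to homotopy.
\end{lem}
\begin{proof}
The functor $\cK$ preserves colimits, and geometric realizations of
commutative monoids are computed in spaces. So by (S2) it suffices to show that
$|\cV(\Delta^{\bullet})|\to|\Map(\Delta^{\bullet},B)|\simeq B$ is an
equivalence. The simplicial space $\Map(\Delta^{\bullet},B)$ is equivalent to a
constant one, so we can compute homotopy fibres degreewise.

By Swan's theorem a point of $B$ has the form $\Gamma(X,U)$ for a bundle $U$.
Parallel transport identifies the fibre over it in degree $n$ with the set of
connections on $\mathrm{pr}_{X}^{*}U\to\Delta^{n}\times X$ extending the
canonical partial connection. The choice of a connection on $U$ identifies
this simplicial set with $C^{\infty}(\Delta^{\bullet},\Omega^{1}(X,\End U))$.
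The latter is contractible, since it is a module over the simplicial ring
$C^{\infty}(\Delta^{\bullet})$, in which $0$ and $1$ are joined by an edge.
\end{proof}

\subsection{Definition of the regulator}

For a subcomplex $C(N)\subseteq DD^{\per}(N\times X)$ we consider the pull-back
$$\underline{\KU}(N\times X)\times_{\bH(DD^{\per}(N\times X))}\bH(C(N))\ .$$
The subcomplexes $0\subseteq\sigma^{\ge0}DD^{-}\subseteq DD^{-}$ yield
$$\bF(N)\to\hat\bE(N)\to\bE(N)\ ,$$
and $\sigma^{\ge0}DD^{-}\subseteq\sigma^{\ge0}DD^{\per}$ yields a map
$\hat\bE(N)\to\widehat{\KU}(N\times X)$. By (S3) these objects are sheaves in
$N$. The sheaves $\bF$ and $\bE$ are homotopy invariant, since the homotopy
operator of the Poincar\'e lemma for $[0,1]\times N\to N$ preserves the degree
in the direction of $X$.

By (F1) the restriction of the cycle map to $\cV$ lifts canonically to a map
$c:\cK(\cV)\to\hat\bE$. Lemma \ref{lem-hol} provides a map $r$, unique up to
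homotopy, for which the square
\begin{equation}\label{eq-square}
\begin{array}{ccc}
\cK(\cV)&\xrightarrow{\ c\ }&\hat\bE\\[2pt]
\llap{$\scriptstyle\hol\,$}\big\downarrow&&\big\downarrow\\[2pt]
\underline{\bK}&\xrightarrow{\ r\ }&\bE
\end{array}
\end{equation}
commutes. The cofibre of $\bF(*)\to\bE(*)$ is $\bH(DD^{-}(*\times X))$. By (F3)
it has no homotopy in degrees $p$ and $p+1$.

\begin{ddd}\label{def-reg}
The regulator $\reg_{X}$ is the composition
$$K_{p}(C^{\infty}(X))\xrightarrow{\ r\ }\pi_{p}\bE(*)\xleftarrow{\ \cong\ }
\pi_{p}\bF(*)=\KU\C/\Z^{-p-1}(X)\cong\ku\C/\Z^{-p-1}(X)\ .$$
\end{ddd}
The last isomorphism holds because the cofibre of $\ku\C/\Z\to\KU\C/\Z$ has
homotopy only in degrees $\le-2$. It is compatible with $\pi_{!}^{o}$, and we
suppress it from now on.

\begin{rem}
These are the definitions of \cite[Sec.~6.4 and 6.5]{Bu} in shorter notation.
The map $\bK_{X}^{\nabla}\to\bK_{X}$ there is the sheafification of $\hol$.
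Indeed, holonomy induces a map of homotopy invariant sheaves
$\bK_{X}\to\underline{\bK}$ which is Swan's equivalence at the point, so by
(S1) it is the identification used there. In particular the two classes
$[V,\nabla^{I}]^{\alg}$ agree.

After composing with $\ku\to\KU$, the square of Chern character maps in
\cite[Sec.~6.5]{Bu} amounts to our map $\cK(\cV)\to\bE$. Its homotopification
is a factorization over $\hol$, hence it is $r$. Bunke then evaluates at the
point with $\sigma^{\ge-p}DD^{-}$ in place of $DD^{-}$. By (F3) these two
complexes are equal there. Finally, his passage to the flat subgroup is the
inverse of $\pi_{p}\bF(*)\to\pi_{p}\bE(*)$.
\end{rem}

\subsection{The invariant of an algebraic $K$-theory class}

A closed stably framed $p$-manifold $N$ has a fundamental class
$[N]\in\Omega^{\fr}_{p}(N)=\pi_{p}(\Sigma^{\infty}_{+}N)$. We view a class
$t\in\bT^{0}(N)$ as a map of spectra $\Sigma_{+}^{\infty}N\to\bT$ and write
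$$\int_{N}t:=t_{*}[N]\in\pi_{p}(\bT)\ .$$
Thus $f_{!}^{o_{s}}=\int_{P}$. The integral is additive in $t$ and natural in
$\bT$, and it depends only on the bordism class
$[N,t]\in\Omega_{p}^{\fr}(\Omega^{\infty}\bT)$. We give $S^{p}$ its bounding
framing. For $x\in\pi_{p}(\bT)$ we let $\bar x\in\bT^{0}(S^{p})$ be the unique
reduced class with $\int_{S^{p}}\bar x=x$. It is natural in $\bT$, too.

\begin{ddd}
Let $N$ be any manifold. A class $z\in\hKU(N\times X)$ \emph{represents}
$y\in\bK^{0}(N)$ if some element of $\pi_{0}\hat\bE(N)$ maps both to $z$ and to
$r(y)$.
\end{ddd}

This relation is compatible with sums and pull-backs, and it implies that
$R(z)$ lies in $DD^{-}$. The cofibre of $\hat\bE\to\bE$ is
$\bH(DD^{-}/\sigma^{\ge0}DD^{-})$. Hence we have an exact sequence
$$DD^{-}(N\times X)^{-1}/\im(d)\to\pi_{0}\hat\bE(N)\to\pi_{0}\bE(N)\to0\ ,$$
whose first map lifts $a$. So every $y$ has a representative, and it is unique
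up to $a(DD^{-}(N\times X)^{-1})$.

\begin{prop}\label{prop-lambda}
For closed stably framed $p$-manifolds $N$ the prescription
$$\lambda_{N}(y):=\rho_{N}(z)\ ,\qquad z\text{ represents }y\ ,$$
defines homomorphisms $\lambda_{N}:\bK^{0}(N)\to\C/\Z$ with the following
properties.
\begin{enumerate}
\item The map $[N,y]\mapsto\lambda_{N}(y)$ is a well-defined homomorphism on
$\Omega_{p}^{\fr}(\Omega^{\infty}\bK)$.
\item We have $\lambda_{N}([V,\nabla^{I}]^{\alg})=\rho_{N}([V,\nabla])$ for
every extension $\nabla$ of $\nabla^{I}$.
\item We have $\lambda_{S^{p}}(\bar x)=\pi_{!}^{o}(\reg_{X}(x))$ for every
$x\in K_{p}(C^{\infty}(X))$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem-bord}, parts 1 and 3, the number $\lambda_{N}(y)$ is
independent of all choices. It is additive in $y$ and under disjoint unions.
If $N=\partial W$ and $y$ extends over $W$, then we choose a representative of
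the extension and get $\lambda_{N}(y)=0$ from part 2 of the same lemma. This
proves 1.

By \eqref{eq-square} the class $[V,\nabla]$ represents
$[V,\nabla^{I}]^{\alg}$. This proves 2.

For 3.\ let $w:=\reg_{X}(x)\in\pi_{p}\bF(*)$. By Definition \ref{def-reg} and
(S1) the class $\bar w\in\pi_{0}\bF(S^{p})$ maps to
$r(\bar x)\in\pi_{0}\bE(S^{p})$. Since $\bF\to\bE$ factors over $\hat\bE$, the
flat class $\bar w\in\KU\C/\Z^{-1}(S^{p}\times X)$ represents $\bar x$. By
(I3), $\rho_{S^{p}}(\bar w)=\xi_{S^{p}\times X}(\bar w)$ is its topological
integral over $S^{p}\times X$. This is
$\pi_{!}^{o}(\int_{S^{p}}\bar w)=\pi_{!}^{o}(w)$.
\end{proof}

\section{Reduction to spheres}\label{sec-proof}

We show how finite coverings allow us to trade $P$ for $S^{p}$. Theorem
\ref{main} will follow at once.

\subsection{Transfer and group completion}

We use two classical facts about infinite loop spaces.
\begin{itemize}
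\item[(T1)] A finite covering $q:\tilde N\to N$ has a transfer
$q_{!}:\bT^{0}(\tilde N)\to\bT^{0}(N)$ which is natural in $\bT$. It sums a map
$\tilde N\to\Omega^{\infty}\bT$ over the fibres of $q$ by means of the
$E_{\infty}$-structure. Equivalently, it is induced by the Pontrjagin--Thom
collapse $\Sigma_{+}^{\infty}N\to\Sigma_{+}^{\infty}\tilde N$, see \cite{KP},
\cite[Ch.~4]{Ad}. For closed framed $N$ the collapse sends $[N]$ to
$[\tilde N]$, so that $\int_{N}q_{!}t=\int_{\tilde N}t$.
\item[(T2)] Let $D:=\coprod_{n\ge0}E\Sigma_{n}\times_{\Sigma_{n}}P^{n}$. The
summation map $D\to\Omega^{\infty}\Sigma_{+}^{\infty}P$ induces an isomorphism
of Pontrjagin rings
$$\Omega_{*}^{\fr}(D)[\pi_{0}(D)^{-1}]\cong
\Omega_{*}^{\fr}(\Omega^{\infty}\Sigma_{+}^{\infty}P)\ .$$
This is the Barratt--Priddy--Quillen theorem \cite{BP}, \cite[Sec.~3]{Se}
together with the group completion theorem \cite{MS}. The usual statement for
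integral homology implies the one for framed bordism, since the localization
is computed by a mapping telescope and a homology isomorphism of connective
spectra is an equivalence.
\end{itemize}

The next proposition is purely topological. Its proof works for any spectrum
in place of $\bK$ and any family of homomorphisms $\lambda_{N}$ with
property 1 of Proposition \ref{prop-lambda}.

\begin{prop}\label{prop-red}
Let $u\in\bK^{0}(P)$. Assume that
\begin{equation}\label{eq-hyp}
\lambda_{N}(q_{!}g^{*}u)=\lambda_{\tilde N}(g^{*}u)
\end{equation}
for every finite covering $q:\tilde N\to N$ of a closed stably framed
$p$-manifold and every smooth map $g:\tilde N\to P$. Then
$\lambda_{P}(u)=\lambda_{S^{p}}(\bar x)$ for $x:=\int_{P}u$.
\end{prop}
\begin{proof}
We set $\bT:=\Sigma_{+}^{\infty}P$ and view $u$ as a map $\bT\to\bK$. We have a
homomorphism
$$\mu:\pi_{p}(\bT)=\Omega_{p}^{\fr}(P)\to\C/\Z\ ,\qquad
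\mu([N,g]):=\lambda_{N}(g^{*}u)\ .$$
For a closed stably framed $p$-manifold $N$ and $t\in\bT^{0}(N)$ we define
$$\delta(N,t):=\lambda_{N}(u_{*}t)-\mu\Big(\int_{N}t\Big)\ .$$
This expression is additive in $t$ and depends only on
$[N,t]\in\Omega_{p}^{\fr}(\Omega^{\infty}\bT)$. We claim that it vanishes.

Assume first that $t:N\to\Omega^{\infty}\bT$ factors over $D$. Up to homotopy,
a map $N\to D$ is given by a finite covering $q:\tilde N\to N$ and a smooth map
$g:\tilde N\to P$, and then $t=q_{!}(\Sigma_{+}^{\infty}g)$ by (T1). It follows
that $u_{*}t=q_{!}g^{*}u$ and $\int_{N}t=[\tilde N,g]$. So $\delta(N,t)=0$ by
\eqref{eq-hyp}.

Now let $t$ be arbitrary. By (T2) there is a constant map $b:N\to D$ such that
$[N,t+b]$ comes from $\Omega_{p}^{\fr}(D)$. The first case and bordism
invariance give $\delta(N,t+b)=0$. The first case also gives $\delta(N,b)=0$.
The claim follows by additivity.

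Finally we take $N=S^{p}$ and $t=\overline{[P]}$, where $[P]\in\pi_{p}(\bT)$ is
the fundamental class. Then $u_{*}t=\bar x$ and
$\mu(\int_{S^{p}}t)=\mu([P,\id])=\lambda_{P}(u)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We verify \eqref{eq-hyp} for $u:=[V,\nabla^{I}]^{\alg}$. Let $\nabla$ extend
$\nabla^{I}$. Given $q$ and $g$, we set
$(V',\nabla'):=(g\times\id_{X})^{*}(V,\nabla)\in\cV(\tilde N)$. The algebraic
$K$-theory class of this bundle is $g^{*}u$. The holonomy $N\to B$ of
$q_{*}V'$ is the direct sum over the fibres of $q$ of the holonomy of $V'$, and
$B\to\Omega^{\infty}\bK$ is a map of $E_{\infty}$-spaces. Hence, by (T1), the
class of $q_{*}V'$ is $q_{!}g^{*}u$. Proposition \ref{prop-lambda}.2 and Lemma
\ref{lem-cover} now give
$$\lambda_{N}(q_{!}g^{*}u)=\rho_{N}([q_{*}V',q_{*}\nabla'])
=\rho_{\tilde N}([V',\nabla'])=\lambda_{\tilde N}(g^{*}u)\ .$$

Let $x:=f_{!}^{o_{s}}(u)$. Applying Propositions \ref{prop-lambda}.2,
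\ref{prop-red} and \ref{prop-lambda}.3 in this order, we obtain
$$\rho(M,\cF,\nabla^{I},s)=\lambda_{P}(u)=\lambda_{S^{p}}(\bar x)
=\pi_{!}^{o}(\reg_{X}(x))\ .$$
This is Theorem \ref{main}.\qed

\begin{ex}
The simplest case shows the argument at work. Let $X=*$, let $P$ be the circle
with its Lie framing, and let $V$ be the trivial line bundle. The Dirac
operator has symmetric spectrum and a one-dimensional kernel, so $\rho=1/2$.
Now $P$ is the connected double covering of the bounding circle. The direct
image of $V$ is the sum of a trivial line bundle, which extends over the disc,
and the flat line bundle with holonomy $-1$. Thus the covering converts the
framing of $P$ into the element $-1\in\C^{\times}=K_{1}(\C)$, whose regulator is
$1/2$.
\end{ex}

\begin{thebibliography}{BNV16}

\bibitem[Ada78]{Ad} J.~F. Adams, \emph{Infinite loop spaces}, Ann. of Math.
Studies 90, Princeton University Press, 1978.

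\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer, Spectral
asymmetry and Riemannian geometry I, II, III, \emph{Math. Proc. Cambridge
Philos. Soc.} 77 (1975), 43--69; 78 (1975), 405--432; 79 (1976), 71--99.

\bibitem[BNV16]{BNV} U.~Bunke, T.~Nikolaus, and M.~V\"olkl, Differential
cohomology theories as sheaves of spectra, \emph{J. Homotopy Relat. Struct.}
11 (2016), 1--66; arXiv:1311.3188.

\bibitem[Bot72]{Bott} R.~Bott, Lectures on characteristic classes and
foliations, in Lecture Notes in Math. 279, Springer, 1972, 1--94.

\bibitem[BP72]{BP} M.~Barratt and S.~Priddy, On the homology of non-connected
monoids and their associated groups, \emph{Comment. Math. Helv.} 47 (1972),
1--14.

\bibitem[BS09]{BS} U.~Bunke and T.~Schick, Smooth $K$-theory,
\emph{Ast\'erisque} 328 (2009), 45--135.

\bibitem[Bun12]{BuDC} U.~Bunke, Differential cohomology, arXiv:1208.3961.

\bibitem[Bun15]{Bu} U.~Bunke, Foliated manifolds, algebraic $K$-theory, and a
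secondary invariant, arXiv:1507.06404.

\bibitem[Bun17]{BuEta} U.~Bunke, On the topological contents of
$\eta$-invariants, \emph{Geom. Topol.} 21 (2017), 1285--1385.

\bibitem[HS05]{HS} M.~J. Hopkins and I.~M. Singer, Quadratic functions in
geometry, topology, and M-theory, \emph{J. Differential Geom.} 70 (2005),
329--452.

\bibitem[JW95]{JW} J.~D.~S. Jones and B.~W. Westbury, Algebraic $K$-theory,
homology spheres, and the $\eta$-invariant, \emph{Topology} 34 (1995),
929--957.

\bibitem[Kar90]{Ka} M.~Karoubi, Th\'eorie g\'en\'erale des classes
caract\'eristiques secondaires, \emph{$K$-Theory} 4 (1990), 55--87.

\bibitem[KP72]{KP} D.~S. Kahn and S.~B. Priddy, Applications of the transfer
to stable homotopy theory, \emph{Bull. Amer. Math. Soc.} 78 (1972), 981--987.

\bibitem[Lot94]{Lott} J.~Lott, $\mathbb{R}/\Z$ index theory, \emph{Comm. Anal.
Geom.} 2 (1994), 279--311.

\bibitem[MS76]{MS} D.~McDuff and G.~Segal, Homology fibrations and the
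``group-completion'' theorem, \emph{Invent. Math.} 31 (1976), 279--284.

\bibitem[Qui76]{Q} D.~Quillen, Letter from Quillen to Milnor on
$\mathrm{Im}(\pi_{i}O\to\pi_{i}^{s}\to K_{i}\Z)$, in Lecture Notes in Math.
551, Springer, 1976, 182--188.

\bibitem[Seg74]{Se} G.~Segal, Categories and cohomology theories,
\emph{Topology} 13 (1974), 293--312.

\end{thebibliography}
\end{document}
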